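\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spl}{\mathrm{sp}}

\title{A Direct Sum Theorem for Light Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Le and Solomon [STOC '23] and Bodwin [SOSA '24], the greedy $(1+\eps)(2k-1)$-spanner of an $n$-node graph has lightness $O(\eps^{-1}n^{1/k})$.
We prove a stronger inequality in which $n$ does not appear.
If $k\ge2$ and $w_1\ge w_2\ge\cdots$ are the weights of the spanner edges outside the minimum spanning tree $T$, then $\sum_j w_j/j^{1/(k+1)}=O(\eps^{-1})\cdot w(T)$.

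This follows from a bound that is unconditionally tight, up to an absolute constant, for every real stretch $t\ge3$: the tree weight needed to support many scales of edge weights is the sum of the tree weights needed for each scale alone.
As a consequence, worst-case lightness is attained, up to constants, by graphs with two distinct edge weights.
We also determine the optimal lightness for $\log_2 n\le t<n-1$, which is $1+\Theta(\log(2n/t)/t)$.
\end{abstract}

\section{Introduction}

This paper is about the edge weights of graph spanners.
Weighted graphs are undirected and connected, with positive weights, and all implicit constants are absolute unless marked by a subscript.

\begin{definition}[Spanners and Lightness]
A spanning subgraph $H$ of $G$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all $u,v$.
Its \emph{lightness} is $w(H)$ divided by the weight of a minimum spanning tree (MST) of $G$.
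We write $\ell(H)$ for the lightness of $H$ relative to itself.
\end{definition}

The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93} scans the edges from light to heavy, and keeps an edge $uv$ when the current distance from $u$ to $v$ exceeds $t\cdot w(uv)$.
Elkin, Neiman, and Solomon described its output as follows.

\begin{definition}[Weighted Girth \cite{ENS15}]
A graph has \emph{weighted girth} $>g$ if every cycle $C$ satisfies $w(C)>g\cdot\max_{e\in C}w(e)$.
Let $\lambda(n,g)$ be the supremum of $\ell(H)$ over such graphs $H$ with at most $n$ nodes.
\end{definition}

The greedy $t$-spanner contains an MST and has weighted girth $>t+1$, and a graph of weighted girth $>t+1$ has no proper $t$-spanner.
So $\lambda(n,t+1)$ is exactly the worst-case lightness of $t$-spanners.
Table~\ref{tbl} lists the known bounds.
The strongest general one is due to Le and Solomon, building on Chechik and Wulff-Nilsen~\cite{CW18}, and Bodwin gave a direct proof of it by counting paths.

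\begin{theorem}[\cite{LS23,Bod25}]\label{thm:prior}
Let $k\ge1$ be an integer and $0<\eps\le1$.
Every $n$-node graph $H$ of weighted girth $>(1+\eps)2k$ has $\ell(H)=O(\eps^{-1}n^{1/k})$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\textbf{Stretch} & \textbf{Bound} & \textbf{Citation}\\ \hline
$2k-1$ & $\ell=O(n/k)$ & \cite{ADDJS93}\\
$(1+\eps)(2k-1)$ & $\ell=O_\eps(kn^{1/k})$ & \cite{CDNS95}\\
$(1+\eps)(2k-1)$ & $\ell=O_\eps(kn^{1/k}/\log k)$ & \cite{ENS15}\\
$(1+\eps)(2k-1)$ & $\ell=O(\eps^{-3-2/k}n^{1/k})$ & \cite{CW18}\\
$(1+\eps)(2k-1)$ & $\sum_j w_j/n^{1/k}=O(\eps^{-1})\,w(T)$ & \cite{LS23,Bod25}\\
$(1+\eps)(2k-1)$ & $\sum_j w_j/j^{1/(k+1)}=O(\eps^{-1})\,w(T)$ & Theorem~\ref{thm:rank}\\ \hline
$t\ge\log_2 n$ & $\ell=1+O(\log(n)/t)$ & \cite{BFN16,FS20}\\
$\log_2 n\le t<n-1$ & $\ell=1+\Theta(\log(2n/t)/t)$ & Corollary~\ref{cor:large}\\ \hline
any real $t\ge3$ & tight, in terms of the one-scale optimum & Theorem~\ref{thm:main}
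\end{tabular}
\caption{Bounds for light spanners ($k\ge2$). Here $T$ is the MST and $w_1\ge w_2\ge\cdots$ are the weights of the other spanner edges.}
\label{tbl}
\end{table}

From now on we fix an MST $T$ of $H$ and call the other edges \emph{chords}.
Theorem~\ref{thm:prior} says that $T$ can pay for the chords if each is discounted by a factor of $n^{1/k}$.
Our first result is that the $j$th heaviest chord only needs a discount of $j^{1/(k+1)}$.

\begin{theorem}[Rank-Weighted Lightness]\label{thm:rank}
Let $k\ge1$ be an integer and $\eps>0$.
Let $H$ have weighted girth $>(1+\eps)2k$ and chord weights $w_1\ge w_2\ge\cdots$.
If $k\ge2$, then
\begin{equation}\label{eq:rank}
\sum_j\frac{w_j}{j^{1/(k+1)}}=O(\eps^{-1})\cdot w(T).
\end{equation}
For every $k\ge1$, the $\ell_{1+1/k}$ norm of $(w_j)$ is $O(\eps^{-1})\cdot w(T)$.
\end{theorem}

There are at most $2n^{1+1/k}$ chords, so $j^{1/(k+1)}\le2n^{1/k}$ and \eqref{eq:rank} implies Theorem~\ref{thm:prior}.
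The norm bound does too, by H\"older's inequality.
The gain can be unbounded.
For example, the weights $w_j=j^{-k/(k+1)}$ for $j\le n^{1+1/k}$ are consistent with $w(T)=O(k)$ under Theorem~\ref{thm:prior}, while \eqref{eq:rank} forces $w(T)=\Omega(\eps\log n)$.

Theorem~\ref{thm:rank} comes from a more precise statement, which has no $\eps$ and is tight whether or not the girth conjecture holds.

\begin{definition}[Flat Graphs]
A graph is \emph{flat} if all its edges have weight at most $1$ and all its chords have weight exactly $1$.
Let $\tau_g(m)$ be the infimum of the MST weight over flat graphs of weighted girth $>g$ with at least $m$ chords.
Let $\tau_{g,n}(m)$ be the same infimum over graphs with at most $n$ nodes.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $g\ge4$ be real, let $H$ be an $n$-node graph of weighted girth $>g$, and for $i\in\mathbb Z$ let $m_i$ be the number of chords with weight in $[2^i,2^{i+1})$. Then
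\[
\sum_i2^i\,\tau_{g,n}(m_i/4)=O(w(T)),\qquad\text{and hence}\qquad\sum_i2^i\,\tau_g(m_i)=O(w(T)).
\]
\end{theorem}

The second form follows from the first by gluing four copies of a flat graph at a node.
It is tight for every $g$ and every finite sequence $(m_i)$: take a near-optimal flat graph with $m_i$ chords, scale it by $2^i$, and glue all these graphs at a node.
Thus letting different scales share an MST saves only a constant factor.

Elkin, Neiman, and Solomon~\cite{ENS15} suggested that unweighted graphs should be extremal for lightness.
Bodwin and Flics~\cite{BF24} showed that for weighted girth $>4$ they fall short by a polynomial factor.
We find that one more edge weight is always enough.

\begin{corollary}[Two Weights Suffice]\label{cor:two}
For all $n\ge2$ and real $g\ge4$, some flat graph $H$ with at most $n$ nodes and weighted girth $>g$ has $\ell(H)-1=\Omega(\lambda(n,g)-1)$.
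If $2n$ nodes are allowed, $H$ can be taken to have at most two distinct edge weights.
\end{corollary}

For large stretch we can solve the flat problem.
This sharpens the bound $1+O(\log(n)/g)$ of Bartal, Filtser, and Neiman~\cite{BFN16} and Filtser and Solomon~\cite{FS20} when $g=n^{1-o(1)}$.

\begin{corollary}[Large Stretch]\label{cor:large}
If $\max\{4,\log_2n\}\le g<n$, then $\lambda(n,g)=1+\Theta(\log(2n/g)/g)$.
\end{corollary}

For fixed $k$ we do not obtain a closed form for $\lambda$, and we do not decide whether the factor $\eps^{-1}$ is attained for every $k$.
Corollary~\ref{cor:split} shows that this question is equivalent to one about unweighted graphs.

\subsection{Other Related Work}

The closest earlier work is the framework of Le and Solomon~\cite{LS23}, which also treats one scale at a time and pays for it with a potential function.
They bound lightness unconditionally by $O(\eps^{-1})$ times the maximum density of an $n$-node graph of girth $>2k$.
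Their reduction gives up a factor of $1+\eps$ in stretch and $\eps^{-1}$ in lightness, whereas Theorem~\ref{thm:main} keeps the stretch exactly and loses an absolute constant.
Our Shrinking Lemma is a version of the potential argument of \cite{CW18,BLW17,LS23}.
The main new ingredient is the treatment of dense scales in Sections~\ref{sec:dense} and~\ref{sec:wrap}.

Norms of the \emph{degree} vector of a spanner, a different quantity from ours, were studied by Chlamt\'a\v{c}, Dinitz, and Robinson~\cite{CDR19}.

\subsection{Organization}

Section~\ref{sec:tools} collects standard facts and Section~\ref{sec:flat} treats a single scale.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cons} derives the other results from it.

\section{Tools from Prior Work}\label{sec:tools}

\begin{lemma}[Weighted Girth Facts]\label{lem:facts}
Let $H$ have weighted girth $>g$.
\begin{enumerate}
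\item[(a)] Every cycle has more than $g$ edges.
\item[(b)] A closed walk that uses an edge $e$ exactly once has weight $>g\cdot w(e)$.
\item[(c)] For any $x>0$, the truncated weights $\min\{w,x\}$ also have weighted girth $>g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate, and in (b) the walk contains a cycle through $e$.
For (c), suppose the heaviest edge of a cycle has weight $W>x$.
Truncation multiplies this weight by $x/W$, and every other weight on the cycle by at least $x/W$.
\end{proof}

In multigraphs, loops and parallel edges count as cycles of length $1$ and $2$.

\begin{lemma}[Moore Bounds]\label{lem:moore}
Consider a multigraph with $N$ nodes and $m\ge1$ edges.
If its girth is $>2k$ for an integer $k\ge1$, then $m\le2N^{1+1/k}$.
If its girth is $>\gamma$ for a real $\gamma>0$, then $N\ge\frac12m^{1-2/\gamma}$.
\end{lemma}
\begin{proof}
If $m>2N^{1+1/k}$, some subgraph has minimum degree $>N^{1/k}+1$, and a depth-$k$ search tree in it has more than $N$ nodes.
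The second claim is trivial for $\gamma<2$, and otherwise follows with $k=\lfloor\gamma/2\rfloor$.
\end{proof}

A \emph{tour} of a tree is a closed walk that uses each edge twice.
By cutting a tour into arcs, we can cover a tree of length $y$ by at most $2y/r+1$ connected pieces of diameter at most $r$.

\section{Warmup: A Single Scale}\label{sec:flat}

We need a lower and an upper estimate for $\tau_g$.
The lower one is the usual contraction argument \cite{CDNS95,ENS15}.

\begin{lemma}[Contraction Lemma]\label{lem:contract}
Partition the nodes of a flat graph of weighted girth $>g$ into classes of diameter at most $r$ in its MST.
Then the chords form a multigraph of girth $>g/(1+r)$ on the classes.
Consequently, if $g\ge(1+\eps)2k$, then $\tau_g(m)\ge\eps m^{k/(k+1)}/6$.
\end{lemma}
\begin{proof}
A cycle of $j$ chords on the classes extends through the MST to a closed walk of weight at most $j(1+r)$, so Lemma~\ref{lem:facts}(b) gives the first claim.
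If there is a chord, the MST has weight $\tau>g-1\ge\eps$, so it can be cut into $N\le3\tau/\eps$ classes of diameter at most $\eps$.
The Moore bounds then give $m\le2(3\tau/\eps)^{1+1/k}$.
\end{proof}

The upper one is a greedy construction in the manner of Erd\H{o}s and Sachs~\cite{ES63}.
Let $\nu_g(m)$ be the least number of nodes in a connected unweighted graph of girth $>g$ with at least $m$ chords, and let
\[
\kappa(m):=\min\{g,\log_2(2m)\}.
\]

\begin{lemma}[Existence Lemma]\label{lem:exist}
For $g\ge4$ and integers $m\ge1$, we have $\nu_g(m)=O\bigl(\frac{g}{\kappa(m)}\,m^{1-1/(2g)}\bigr)$.
\end{lemma}
\begin{proof}
If $m<64$, glue $m$ cycles of length $\lfloor g\rfloor+1$ at a node. Otherwise set
\[
s=\min\{\lfloor g\rfloor+1,\lfloor\log_4m\rfloor\}\ge3,\qquad d=\lfloor m^{1/s}\rfloor\ge4,\qquad N=\lceil8m/d\rceil\ge8d^{s-1}.
\]
Take an edge-maximal $N$-node graph with degrees at most $d$ and girth at least $s$.
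Its nodes of degree $<d$ are pairwise within distance $s-2$, so there are at most $d^{s-1}\le N/8$ of them.
The graph therefore has at least $7Nd/16\ge N+m$ edges.
Join its components by bridges and keep only $m$ chords.

If $s>g$ we are done, since $N=O(m^{1-1/s})$ and $s\le2g$.
Otherwise $s=\lfloor\log_4m\rfloor\le g$, so $s=\Omega(\kappa(m))$ and $m^{1/(2g)}=O(1)$.
Subdividing each edge into $\lfloor g/s\rfloor+1$ edges gives girth $>g$ on $O(gm/s)$ nodes.
\end{proof}

\section{Full Proof: A Direct Sum via Shrinking Skeletons}\label{sec:main}

We now prove Theorem~\ref{thm:main}.
The \emph{bucket} $B_i$ is the set of chords with weight in $[2^i,2^{i+1})$, and we call $i$ a \emph{scale} if $m_i=|B_i|\ge1$.
For each scale put
\[
\tau_i:=\tau_{g,n}(m_i/4),\qquad\sigma_i:=2^i\tau_i,\qquad\rho_i:=\frac{2^ig}{\kappa(m_i)},\qquad D_i:=m_i^{1/(2g)}.
\]
Our goal is $\sum_i\sigma_i=O(w(T))$.
Note that $2^i\le\rho_i\le g2^i$.

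With its weights forgotten, $H$ has girth $>g$, so $\nu_g(m_i)\le n$ and hence $\tau_i\le\nu_g(m_i)$.
Also $\tau_i\ge g-1\ge1$.
Lemma~\ref{lem:exist}, and Lemma~\ref{lem:contract} with $\eps=1$ and $k=\lfloor g/4\rfloor\ge g/8$, now give
\begin{equation}\label{eq:two}
\sigma_i=O(\rho_im_i/D_i)\qquad\text{and}\qquad m_i=O\bigl(\tau_i^{1+8/g}\bigr).
\end{equation}

\subsection{Proof Intuition}

We sweep through the scales from light to heavy, maintaining a tree that passes close to every node.
At scale $i$ we may let it retreat to distance $O(\rho_i)$ from the nodes.
If the endpoints of $B_i$ occupy $N_i$ clusters of diameter about $\rho_i$, this shortens the tree by about $\rho_iN_i$.

\paragraph{Case 1: Sparse Scales.}
If $N_i$ is at least about $m_i/D_i$, this saving pays for $\sigma_i$, by \eqref{eq:two}.

\paragraph{Case 2: Dense Scales.}
Otherwise $B_i$ may be better than any flat graph we know how to build, so we must extract a flat graph from $H$ itself.
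Contracting the clusters would lower the weighted girth, so we have to pay for trees inside them.
We build these from material that the sweep has already deleted.
The danger is that many scales need the same material.
However, each such scale multiplies the number of endpoints near that material by $D_i$, and the Moore bounds allow only $O(1)$ such multiplications.

\subsection{Reduction to Dominant Scales}

We first pass to scales on which $\tau_i$ varies regularly.
The device is similar to frequency envelopes in analysis~\cite{Tao01}.

\begin{lemma}\label{lem:dominant}
There is a set $I$ of scales, all congruent modulo $10$, such that $\sum_i\sigma_i\le60\sum_{i\in I}\sigma_i$ and, for all $i<j$ in $I$,
\begin{equation}\label{eq:reg}
2^{(j-i)/2}\le\tau_i/\tau_j\le2^{3(j-i)/2},\qquad m_i>m_j,\qquad\rho_i\le2^{i-j}\rho_j.
\end{equation}
\end{lemma}
\begin{proof}
Call $j$ \emph{dominant} if $\sigma_j\ge2^{-|j-j'|/2}\sigma_{j'}$ for all scales $j'$.
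For any scale $i$, a scale $j$ that maximizes $2^{-|i-j|/2}\sigma_j$ is dominant by the triangle inequality, and it satisfies $\sigma_i\le2^{-|i-j|/2}\sigma_j$.
Since $\sum_{a\in\mathbb Z}2^{-|a|/2}<6$, the dominant scales carry at least a sixth of $\sum_i\sigma_i$.
Let $I$ be their best residue class.
The first part of \eqref{eq:reg} restates the dominance of $i$ and $j$.
The second follows because $\tau_{g,n}$ is nondecreasing, and the third because $\kappa$ is.
\end{proof}

\subsection{Skeletons and the Shrinking Lemma}

View $H$ as a metric space in which each edge $e$ is a segment of length $w(e)$.
For subsets of $H$ or of a metric tree, $\|\cdot\|$ denotes total length.
A set \emph{avoids} an edge if it misses the interior of that edge.

\begin{definition}[Skeletons]
A \emph{skeleton} is a finite metric tree $K$, a $1$-Lipschitz map $\phi:K\to H$, and a \emph{marker} on $K$ for each node of $H$.
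As the marker of $v$ moves, its image under $\phi$ traces a walk from $v$, called the \emph{trail} of $v$.
\end{definition}

We start with $K=T$ and each marker at its own node, and run one round for each $i\in I$ in increasing order.
Two invariants hold at the start of round $i$:
\begin{enumerate}
\item[(I1)] $\phi(K)$ and all trails avoid $B_j$ for every $j\ge i$.
\item[(I2)] In each earlier round $s$, every marker moved at most $4\rho_s$.
\end{enumerate}

The round begins by \emph{pruning}.
Root $K$ anywhere, and let $K^\circ$ consist of the root and all points that have a descendant at distance at least $\rho_i/64$.
Delete the rest, and slide each marker up to $K^\circ$.
This moves it at most $\rho_i/64$.
We call the trail of $v$ up to this moment its \emph{$i$-trail}.
It avoids $B_i$, and by (I2) and \eqref{eq:reg} its length is at most
\[
\frac{\rho_i}{64}+4\rho_i\sum_{a\ge1}2^{-10a}\le\frac{\rho_i}{32}.
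\]

\begin{lemma}[Shrinking Lemma]\label{lem:shrink}
Round $i$ can be completed, preserving the invariants, so that $\|K\|$ drops by some amount $d_i>0$ over the round and the following hold.
\begin{enumerate}
\item[(a)] The set $Z_i$ deleted in the round has length $O(d_i)$, and markers move only in its closure.
\item[(b)] There is a set $Y_i\subseteq K^\circ$ of length $O(d_i)$, and a partition of the endpoints of $B_i$ into $N_i=O(d_i/\rho_i)$ \emph{clusters}, such that after pruning any two markers from one cluster are joined in $Y_i$ by a path of length at most $\rho_i/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=2^i$, $\rho=\rho_i$ and $L=2x+\rho/8\le3\rho$.
Let $\bar v\in K^\circ$ be the marker of $v$ after pruning.
For $uv\in B_i$, the two $i$-trails and the image of the $\bar u\bar v$ path form a walk from $u$ to $v$ that avoids $uv$.
By Lemma~\ref{lem:facts}(b), and since $(g-3)x\ge gx/4\ge\rho/4$,
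\[
\dist_{K^\circ}(\bar u,\bar v)>(g-1)x-\rho/16>L.
\]
On the other hand, the two $i$-trails and the chord form a walk from $\phi(\bar u)$ to $\phi(\bar v)$ of length at most $L-\rho/16$.
The \emph{shortcut} for $uv$ is a new segment from $\bar u$ to $\bar v$, of the same length as this walk and mapped along it.

Let $\Lambda\ge2$ be the number of leaves of $K^\circ$, and let $\Delta$ be the pruned length.
Below each leaf other than the root we pruned a path of length $\rho/64$, and these paths are disjoint.
So $\Delta\ge\Lambda\rho/128$.

\paragraph{Rerouting.}
Among the markers of the endpoints of $B_i$, let $P$ be a maximal set with pairwise distances $>2L$ in $K^\circ$.
For each $p\in P$ fix a chord $uv\in B_i$ with $\bar u=p$.
Put $q(p)=\bar v$, and let $f_p$ be the initial segment of length $L$ of the path from $p$ to $q(p)$.
These segments are disjoint, so at most $\Lambda$ of them contain a branch point of $K^\circ$.
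Discard those $p$.

On the remaining points, draw an arc $p\to p'$ when $q(p)\in f_{p'}$.
There are no loops and all out-degrees are at most $1$, so this graph is $3$-colorable.
Let $P'$ be a largest color class, so $|P'|\ge(|P|-\Lambda)/3$.

Remove the interiors of the segments $f_p$ for $p\in P'$.
For each $p\in P'$, the points $p$ and $q(p)$ survive and lie in different components.
The components are the nodes of a tree whose edges are the removed segments.
This tree has at most $\Lambda$ leaves, so its nodes of degree at least $3$ have total degree at most $3\Lambda$.
The number of points of $P'$ in a component is at most its degree.
Hence at least $(|P'|-3\Lambda)/2$ components contain a point of $P'$.

The shortcuts from $p$ to $q(p)$, for $p\in P'$, form a loopless multigraph on the components that touches all of these.
So it contains a forest with
\[
r\ge\frac{|P'|-3\Lambda}{4}\ge\frac{|P|-10\Lambda}{12}
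\]
edges.
Add these $r$ shortcuts, and put back just enough removed segments to obtain a tree.
Exactly $r$ segments stay deleted, and we slide each marker inside one of them to an end of it.

Every marker has moved at most $\rho/64+L\le4\rho$, and the only new chords used are in $B_i$, so the invariants hold.
The drop in length is $d_i\ge\Delta+r\rho/16$.
Thus $\|Z_i\|=\Delta+rL\le48d_i$, which proves (a).
We also get $\rho(|P|+\Lambda)=O(d_i)$.

\paragraph{Clustering.}
Let $Y_i$ be the set of points of $K^\circ$ within distance $2L$ of $P$.
It has at most $|P|$ components, and it contains $\bar v$ for every endpoint $v$ of $B_i$.
The branch points split $K^\circ$ into fewer than $2\Lambda$ paths.
Each point of $Y_i$ is within distance $2L$, along its own path, of a point of $P$ or an end of that path.
So $\|Y_i\|\le4L(|P|+2\Lambda)=O(d_i)$.
Cover $Y_i$ by at most $32\|Y_i\|/\rho+|P|$ connected pieces of diameter at most $\rho/16$, and group the endpoints by the pieces that hold their markers.
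This proves (b).
\end{proof}

Since the skeleton starts as $T$,
\begin{equation}\label{eq:drop}
\sum_{i\in I}d_i\le w(T).
\end{equation}

Two endpoints in one cluster are joined by a walk of length at most $\rho_i/8$ that avoids $B_i$.
Consider a cycle of $j$ chords of $B_i$ on the clusters, the heaviest of weight $w$.
It extends to a closed walk of weight at most $j(w+\rho_i/8)\le jw\cdot9g/(8\kappa(m_i))$.
Lemma~\ref{lem:facts}(b) gives $j>8\kappa(m_i)/9$, and so by the Moore bounds
\begin{equation}\label{eq:clusters}
N_i\ge\tfrac12m_i^{1-3/\kappa(m_i)}.
\end{equation}

\subsection{Dense Scales and the Overlap Lemma}\label{sec:dense}

\begin{definition}[Dense Scales and Windows]
A scale $i\in I$ is \emph{dense} if $N_i<m_i/(64D_i)$, and \emph{sparse} otherwise.
A \emph{window} is the set of all dense scales with a given value of $\lfloor g\ln\ln m_i\rfloor$.
\end{definition}

If $\kappa(m_i)=\log_2(2m_i)$, then \eqref{eq:clusters} gives $N_i\ge m_i/16$, and $i$ is sparse.
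So every dense scale has $\kappa(m_i)=g$, and by \eqref{eq:clusters} and \eqref{eq:two} it satisfies
\begin{equation}\label{eq:dense}
\rho_i=2^i,\qquad N_i\ge\frac{m_i}{2D_i^6},\qquad D_i>2,\qquad\tau_i=O(m_i).
\end{equation}
Here $D_i>2$ comes from comparing the two bounds on $N_i$.
For dense $i$, put $h_i:=6\log_2D_i$.

\begin{lemma}[Window Lemma]\label{lem:window}
\begin{enumerate}
\item[(a)] If $i$ lies in the window $\mathcal W$, then $\sum_{j\in\mathcal W}m_j=O(m_iD_i^{28})$.
\item[(b)] For any $s$, the dense scales $i$ with $s<i<s+h_i$ lie in $O(1)$ windows.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a$ be the least scale in $\mathcal W$.
Then $\ln m_a\le e^{1/g}\ln m_i\le(1+2/g)\ln m_i$.
By \eqref{eq:two}, the geometric decay in \eqref{eq:reg}, and \eqref{eq:dense},
\[
\sum_{j\in\mathcal W}m_j=O\bigl(\tau_a^{1+8/g}\bigr)=O\bigl(m_a^{1+8/g}\bigr)=O\bigl(m_i^{1+14/g}\bigr).
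\]

(b) Let $i<j$ be two such scales, so $j-i<h_j$.
Then $\tau_i\le2^{3h_j/2}\tau_j=O(m_j^{1+5/g})$, and \eqref{eq:two} gives $m_i=O(m_j^{(1+5/g)(1+8/g)})$.
Since $D_j>2$ we have $\ln m_j>g$.
Therefore $\ln m_j\le\ln m_i\le(1+O(1/g))\ln m_j$, and the values of $g\ln\ln m$ at $i$ and $j$ differ by $O(1)$.
\end{proof}

The next lemma is the key step.
Its proof multiplies ratios of ball sizes across scales, an idea familiar from metric embeddings~\cite{FRT04}.

\begin{lemma}[Overlap Lemma]\label{lem:overlap}
For the dense scales $i$ there are sets $B_i'\subseteq B_i$ with $|B_i'|\ge m_i/2$ and the following property.
For every point $z$ of $H$, each window has only $O(1)$ scales $i$ for which $z$ is within distance $2^i/32$ of an endpoint of $B_i'$.
\end{lemma}
\begin{proof}
Fix a window, and let $X$ be the set of endpoints of all chords in its buckets.
Let $b(u,r)$ be the number of nodes of $X$ within distance $r$ of $u$ in $H$.
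Let $M$ be an absolute constant, chosen below.
For a scale $i$ in the window, write $x=2^i$ and drop the subscript from $m_i,N_i,D_i$.
Call an endpoint $u$ of $B_i$
\[
\text{\emph{growing} if }\ b(u,5x)\ge D\cdot b(u,x/4),\qquad\text{\emph{crowded} if }\ b(u,x/4)\ge D^M.
\]
Let $B_i'$ consist of the chords of $B_i$ with both endpoints growing and neither endpoint crowded.
We will use that a path of length $<x$ between two nodes avoids $B_i$.

\paragraph{Few chords have a non-growing endpoint.}
Fix a cluster, and list the chords $v_1u_1,\dots,v_qu_q$ of $B_i$ with $v_a$ in the cluster and $u_a$ not growing.
The nodes $u_a$ are pairwise at distance at least $x$.
Otherwise two of these chords, the heavier of weight $w$, would each appear once on a closed walk of weight at most $2w+x/8+x<4w$.
So the balls of radius $x/4$ around the $u_a$ are disjoint.
They all lie within distance $4x+x/8+x/4<5x$ of any one $u_a$.
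For the $u_a$ that minimizes $b(u_a,x/4)$ we get $b(u_a,5x)\ge q\cdot b(u_a,x/4)$, and hence $q<D$.
Summing over the clusters, fewer than $DN<m/64$ chords have a non-growing endpoint.

\paragraph{Few chords have a crowded endpoint.}
Choose a maximal set of crowded endpoints with pairwise distances $>x/2$, and call them \emph{centers}.
There are at most $|X|/D^M$ centers.
Assign each crowded endpoint to a center within distance $x/2$.

Direct each chord of $B_i$ that has a crowded endpoint toward one such endpoint.
Pair up directed chords whose tails share a cluster, leaving at most $N$ unpaired.
For each pair, draw a \emph{link} between the centers of its two heads.
A cycle of $j$ links gives a closed walk that uses $2j$ chords of $B_i$ once each.
If the heaviest has weight $w$, the walk has weight at most $j(2w+x/8+x)<4jw$.
So the links form a multigraph of girth $>g/4$ on the centers.

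If there are $y\ge1$ links, the Moore bounds give at least $\frac12y^{1-8/g}\ge y/(2D^{16})$ centers.
By Lemma~\ref{lem:window}(a),
\[
y\le2D^{16-M}|X|=O(mD^{44-M}).
\]
Since $D>2$, a large enough constant $M$ ensures $y\le m/16$.
Then at most $2y+N\le m/8+m/64$ chords have a crowded endpoint.
Together with the previous count, this gives $|B_i'|\ge m/2$.

\paragraph{The overlap is bounded.}
Let $i_1<\dots<i_q$ be scales in the window, and put $x_a=2^{i_a}$.
Suppose $z$ is within distance $x_a/32$ of an endpoint $u_a$ of $B'_{i_a}$ for each $a$.
Since $x_{a+1}\ge2^{10}x_a$, the ball of radius $x_{a+1}/4$ around $u_{a+1}$ contains the ball of radius $5x_a$ around $u_a$.
As $u_a$ is growing, and $D_{i_a}\ge D_{i_q}$ by \eqref{eq:reg},
\[
b(u_{a+1},x_{a+1}/4)\ge D_{i_q}\cdot b(u_a,x_a/4).
\]
Hence $b(u_q,x_q/4)\ge D_{i_q}^{q-1}$.
But $u_q$ is not crowded, so $q-1<M$.
\end{proof}

\subsection{Extracting the Flat Graphs}\label{sec:wrap}

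For a dense scale $i$, let $F_i\subseteq H$ be the union of $\phi(Y_i)$ and the $i$-trails of the endpoints of $B_i'$.

\begin{lemma}[Extraction Lemma]\label{lem:extract}
Every dense scale has $\sigma_i\le\|F_i\|+\rho_iN_i$.
\end{lemma}
\begin{proof}
The set $F_i$ avoids $B_i$, and it connects any two endpoints of $B_i'$ in the same cluster.
A simple path between two nodes consists of whole edges.
So $F_i$ contains a subforest $F$ of $H$ that has at most $N_i$ components and covers all endpoints of $B_i'$.

Take the subgraph $F\cup B_i'$, truncate its weights at $2^i$, divide them by $2^i$, and join its components by bridges of weight $1$.
The result has at most $n$ nodes, and it has weighted girth $>g$ by Lemma~\ref{lem:facts}(c).
All edges outside $F$ have the maximum weight $1$, so $F$ extends to an MST using fewer than $N_i$ of them.
This graph is flat, it has at least $m_i/2-N_i\ge m_i/4$ chords, and its MST has weight at most $2^{-i}\|F_i\|+N_i$.
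\end{proof}

\begin{lemma}[Charging Lemma]\label{lem:charge}
The sum of $\|F_i\|$ over all dense scales is $O(w(T))$.
\end{lemma}
\begin{proof}
For a round $s<i$, let $Z_{s,i}$ be the part of $Z_s$ traversed in round $s$ by the markers of the endpoints of $B_i'$. Then
\[
\|F_i\|\le\|Y_i\|+\|Z_i\|+\sum_{s\le i-h_i}\|Z_{s,i}\|+\sum_{i-h_i<s<i}\|Z_{s,i}\|.
\]
The first two terms are $O(d_i)$ by the Shrinking Lemma.
In round $s$, each of the at most $2m_i$ markers moves at most $4\rho_s\le4\cdot2^{s-i}\rho_i$.
So by \eqref{eq:dense} the third term is at most
\[
16m_i2^{-h_i}\rho_i=16\rho_im_i/D_i^6\le32\rho_iN_i=O(d_i).
\]

For the last term we exchange the order of summation.
Fix $s$ and a point $z\in Z_s$.
If $z\in Z_{s,i}$, then $\phi(z)$ lies on the $i$-trail of an endpoint of $B_i'$, so it is within distance $2^i/32$ of that endpoint.
By Lemma~\ref{lem:window}(b) and the Overlap Lemma, this happens for only $O(1)$ dense scales with $s<i<s+h_i$.
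The last terms therefore sum to $O(\sum_s\|Z_s\|)=O(\sum_sd_s)$.
Now apply \eqref{eq:drop}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.
A sparse scale has $\sigma_i=O(\rho_im_i/D_i)=O(\rho_iN_i)=O(d_i)$, by \eqref{eq:two} and the Shrinking Lemma.
A dense scale has $\sigma_i\le\|F_i\|+O(d_i)$, by the Extraction Lemma.
So \eqref{eq:drop} and the Charging Lemma give $\sum_{i\in I}\sigma_i=O(w(T))$, and Lemma~\ref{lem:dominant} extends this to all scales. \qed

\section{Consequences for Light Spanners}\label{sec:cons}

\subsection{Rank-Weighted Lightness}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\alpha=k/(k+1)$ and $A=\sum_i2^im_i^\alpha$, and let $m(x)$ be the number of chords of weight $>x$. We have
\[
\sum_jw_jj^{\alpha-1}=\int_0^\infty\sum_{j\le m(x)}j^{\alpha-1}\,dx,
\]
and the integrand lies between $m(x)^\alpha$ and $2m(x)^\alpha$.
Also $m(x)\ge m_i$ for $x\in(2^{i-1},2^i)$, and $m(x)^\alpha\le\sum_{i:2^{i+1}>x}m_i^\alpha$. Hence
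\begin{equation}\label{eq:equiv}
A/2\le\sum_j\frac{w_j}{j^{1/(k+1)}}\le4A.
\end{equation}
By the triangle inequality over the buckets, the $\ell_{1+1/k}$ norm of $(w_j)$ is at most $2A$.
For $k\ge2$, Theorem~\ref{thm:main} and Lemma~\ref{lem:contract} give $A=O(\eps^{-1})\,w(T)$, which proves both claims.

For $k=1$, view a tour of $T$ as a circle of length $2w(T)$, and place each node at one of its occurrences.
A chord $uv$ becomes a point $(u,v)$ of a torus of area $4w(T)^2$.
By Lemma~\ref{lem:facts}(b), distinct chords $e,e'$ with $w(e)\ge w(e')$ are at $\ell_1$ distance $>2\eps w(e)$.
So the $\ell_1$ balls of radius $\eps w(e)$ around these points are disjoint.
Each radius is less than $w(T)$, so each ball has area $2\eps^2w(e)^2$.
Thus $\sum_jw_j^2\le2\eps^{-2}w(T)^2$.
\end{proof}

\begin{remark}[Tightness]
Fix $k\ge2$ and $\eps<1/(2k)$, and let $g=(1+\eps)2k$.
The girth conjecture says that there are $N$-node graphs of girth $>2k$ with $\Omega_k(N^{1+1/k})$ edges, which gives $\tau_g(m)=O_k(m^{k/(k+1)})$.
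By gluing and \eqref{eq:equiv}, every sequence $(w_j)$ then occurs, rounded to powers of $2$, with $w(T)=O_k(\sum_jw_j/j^{1/(k+1)})$.
So under the conjecture, \eqref{eq:rank} describes the possible weight sequences completely, up to constants.
\end{remark}

\begin{remark}[Inequality \eqref{eq:rank} Needs $k\ge2$]
Take disjoint paths $P_1,\dots,P_h$, each with $4^h$ unit edges.
For $2\le j\le h$, join every $2^j$th node of $P_j$ to every $2^j$th node of $P_1,\dots,P_{j-1}$ by an edge of weight $2^{h+j}$.
A cycle whose heaviest edge has weight $2^{h+j}$ contains an even number of edges of that weight.
If it contains only two, its other edges weigh at least $2^j$ in total.
So the weighted girth is $>2(1+\eps)$ for $\eps=2^{-h-2}$.
Here $w(T)=O(h4^h)$ and $m_{h+j}\ge(j-1)(4^h/2^j)^2$.
By \eqref{eq:equiv}, inequality \eqref{eq:rank} with $k=1$ fails by a factor of $\Omega(\sqrt{\log(1/\eps)})$.
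\end{remark}

\subsection{Worst-Case Lightness}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $H$ have at most $n$ nodes, weighted girth $>g$, and at least one chord.
Then $\sum_i2^{i+1}m_i\ge(\ell(H)-1)\,w(T)$.
Comparing with Theorem~\ref{thm:main}, some scale has $m_i/\tau_{g,n}(m_i/4)=\Omega(\ell(H)-1)$.
A flat graph with $m$ chords and MST weight $\tau$ has lightness $1+m/\tau$, so the first claim follows.

For the second, let $a\le1$ be the average weight of an MST edge in this flat graph.
Replace each MST edge $f$ by a path of $\lceil w(f)/a\rceil$ edges of weight $a$.
This at most doubles the number of nodes and the MST weight, and no cycle gets lighter.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
For the upper bound, by Corollary~\ref{cor:two} we may take a flat graph with $1\le m\le n^2$ chords and MST weight $\tau\le n$.
Apply Lemma~\ref{lem:contract} with
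\[
k=\min\{\lceil\log_2(2m)\rceil,\lfloor g/4\rfloor\}=\Theta(\log(2m)),\qquad\eps=g/(4k).
\]
It gives $\tau=\Omega(gm/\log(2m))$.
Since $\tau\le n$, we get $\log(2m)=O(\log(2n/g))$, and so $m/\tau=O(\log(2n/g)/g)$.

For the lower bound, Lemma~\ref{lem:exist} gives $\nu_g(m)\le Cgm/\kappa(m)$ for a constant $C\ge1$.
If $n<Cg$, use a cycle on $\lfloor g\rfloor+1$ nodes.
Otherwise take $m=\lfloor n/(Cg)\rfloor$, for which $\kappa(m)=\log_2(2m)$.
This gives an unweighted graph with at most $n$ nodes and lightness at least $1+\log_2(2m)/(Cg)$.
\end{proof}

\subsection{The Dependence on $\eps$ as an Unweighted Problem}

Let $\spl_k(a,b)$ be the maximum number of edges in an unweighted graph with at most $a$ nodes and girth $>2k$, whose nodes can be merged into at most $b$ classes so that the resulting multigraph has girth $>2k-2$.
Related problems on splitting the nodes of complete graphs were studied by Axenovich and Martin~\cite{AM22}.

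\begin{corollary}\label{cor:split}
For $k\ge2$, $n\ge2$ and all $0\le\delta<1$,
\[
\lambda(n,2k+\delta)=\Theta_k\left(\max_{1\le a,b\le n}\frac{\spl_k(a,b)}{\delta a+b}\right).
\]
\end{corollary}
\begin{proof}
A single edge shows that the maximum is at least $1/4$.
So for the upper bound, by Corollary~\ref{cor:two} it suffices to bound $m/\tau$ for a flat graph with $m\ge1$ chords and MST weight $\tau$.
Cut a tour into $\lceil2k\tau\rceil$ arcs of length at most $1/k$, and assign each node to one of its occurrences.
The nonempty arcs are the $b$ classes.
If $\delta>0$, cut each arc into $\lceil2/\delta\rceil$ equal subarcs and identify the nodes in each subarc.
Let $a$ be the number of nodes that remain.
By Lemma~\ref{lem:contract}, the chords have girth $>2k$ on these nodes and girth $>2k/(1+1/k)>2k-2$ on the classes.
So $m\le\spl_k(a,b)$, while $\delta a+b=O(k\tau)$.

For the lower bound, take a graph that attains $\spl_k(a,b)$.
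Keep at least half of its edges so that the merged multigraph is bipartite, and give them weight $1$.
Span each class by a tree with edges of weight $\delta'=\min\{1,\delta+1/a\}$, and join the components by bridges of weight $1$.
Every cycle uses an even number of the original edges, and at least $2k$ of them.
If it uses exactly $2k$, it also uses an edge of weight $\delta'>\delta$.
So the weighted girth is $>2k+\delta$, and the MST has weight at most $\delta'a+b-1\le\delta a+b$.
\end{proof}

Evaluating $\spl_k$ for all $k$ appears hard.
For instance, if $\lambda(n,10+\delta)/n^{1/5}$ is unbounded over $n$ and $\delta$, then the merged multigraphs have $b$ nodes, girth $>8$, and $\omega(b^{6/5})$ edges.
We know of no construction that dense.

\end{document}
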